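\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}[section]

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\est}{est}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\probNest}{\textsc{Nested Matrix Approximation}\xspace}
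\newcommand{\probFAS}{\textsc{$t$-Partite Feedback Arc Set}\xspace}
\newcommand{\probThr}{\textsc{Threshold Editing}\xspace}
\newcommand{\defproblem}[3]{\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
#1\\[3pt]
\begin{tabular}{@{}p{0.09\linewidth}p{0.86\linewidth}@{}}
\emph{Input:} & #2\\ \emph{Task:} & #3
\end{tabular}\end{minipage}}\end{center}}

\title{Approximation Schemes for Nested Binary Matrices\\
and Feedback Arc Set in Bipartite Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary matrix is nested if its columns, read as sets of rows, are totally ordered by inclusion. We study how well one can approximate the smallest number of changes that make a matrix nested. We give deterministic polynomial-time approximation schemes for three NP-hard forms of this question.
\begin{itemize}
\item \probNest: The matrix is arbitrary. This is the same problem as \textsc{Feedback Arc Set} in bipartite tournaments, and as \textsc{Chain Editing} with a given bipartition. The best published ratio known to us is $4$. We obtain ratio $1+\eps$ in time $n^{\Oh(\eps^{-5}\log(2/\eps))}$.
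\item \probFAS: The input is a weighted tournament with $t$ parts. We obtain ratio $1+\eps$ in time $n^{(t/\eps)^{\Oh(1)}}$.
\item \probThr: The input is a graph, to be turned into a threshold graph. We obtain ratio $1+\eps$ in time $n^{(1/\eps)^{\Oh(1)}}$.
\end{itemize}
All three schemes come from one fact: some nearly optimal ordering has all its prefixes in a family of polynomial size, and this family can be computed without knowing the ordering.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\bfA$ be a binary matrix. We look for a \emph{nested} binary matrix $\bfB$ of the same shape that differs from $\bfA$ in as few entries as possible. Here nested means that of any two columns of $\bfB$, viewed as sets of rows, one contains the other. Equivalently, the rows and the columns can be permuted so that the ones form a staircase. We treat three versions of the task:
\begin{itemize}
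\item[(N1)] rows and columns are unrelated objects,
\item[(N2)] there are $t$ kinds of objects instead of two, and entries may be fractional, and
\item[(N3)] $\bfA$ is the adjacency matrix of a graph, and $\bfB$ has to be symmetric.
\end{itemize}
In each version, $n$ is the total number of objects and $\OPT$ is the optimum. We define the versions in turn.

\medskip\noindent\textbf{Problem (N1): \probNest.}

\defproblem{\probNest}{A binary matrix $\bfA$.}{Find a nested binary matrix $\bfB$ of the same shape that differs from $\bfA$ in the minimum number of entries.}

Suppose that $\bfA$ records which students solved which exercises. A nested matrix is what one would observe if students and exercises lay on a common scale and nobody ever slipped. This is the scaling model of Guttman~\cite{Guttman44}. The distance to a nested matrix is also used to analyze presence--absence data~\cite{MannilaT07} and to rank participants in two-sided competitions~\cite{SingletonB21}. Bipartite graphs with a nested biadjacency matrix are called chain graphs, so the problem is \textsc{Chain Editing} with a given bipartition.

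\medskip\noindent\textbf{Problem (N2): \probFAS.}
Read every entry of $\bfA$ as an arc between its row and its column, with the direction given by the value. The result is a bipartite tournament, and it is acyclic exactly when $\bfA$ is nested. So (N1) is \textsc{Feedback Arc Set} in bipartite tournaments, which is the case of two parts and $0/1$ weights of the next problem.

\defproblem{\probFAS}{A set $V$ partitioned into nonempty parts $V_1,\dots,V_t$, and rational weights $w_{uv}\ge0$ such that $w_{uv}+w_{vu}=1$ if $u,v$ are in different parts, and $w_{uv}=0$ if they are in the same part.}{Find an ordering $\sigma$ of $V$ that minimizes $f(\sigma)=\sum_{u\text{ precedes }v}w_{vu}$.}

\medskip\noindent\textbf{Problem (N3): \probThr.}
A graph is a \emph{threshold graph} if its vertices can be given real numbers $\omega_v$ so that distinct vertices $u,v$ are adjacent exactly when $\omega_u+\omega_v>0$. These are the graphs whose adjacency matrix is nested for some choice of the diagonal; see~\cite{MahadevP95}.

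\defproblem{\probThr}{A graph $G=(V,E)$.}{Find a threshold graph $H$ on $V$ that minimizes $|E\sd E(H)|$.}

\subsection{Related work}
We restrict the overview to algorithms with proven guarantees.

\medskip\noindent\textbf{Problems (N1) and (N2).}
For ordinary tournaments the approximability of \textsc{Feedback Arc Set} is settled. After the constant-factor algorithms of Ailon, Charikar and Newman~\cite{AilonCN08}, Kenyon-Mathieu and Schudy~\cite{KenyonMathieuS07} gave a polynomial-time approximation scheme (PTAS). Karpinski and Schudy~\cite{KarpinskiS09} extended it to ranking constraints of higher arity, assuming that every subset of the appropriate size carries a constraint.

For bipartite tournaments, Guo, H\"uffner and Moser~\cite{GuoHM07} proved NP-hardness. Gupta~\cite{Gupta08} proposed a $4$-approximation. Van Zuylen~\cite{vanZuylen11} found an error in it and gave a different algorithm of ratio $4$, based on linear programming. The problem is fixed-parameter tractable in the size of the solution~\cite{DomGHNT10} and has a kernel with a quadratic number of vertices; see~\cite{PaulPT}. As far as we know, it has remained open whether the scheme of Kenyon-Mathieu and Schudy has a bipartite counterpart.

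Their analysis uses the fact that two cheap orderings of a tournament are close as permutations. This fails for bipartite tournaments. A long run of rows can be shuffled for free, and a single column can decide the order within the run.

Viewed as matrix approximation, (N1) asks to cluster the columns of $\bfA$ around centers that form a chain. When the number of centers is a constant, approximation schemes are known without constraints~\cite{OstrovskyR02} and with coordinatewise constraints on the centers~\cite{BanBBKLW19,FominGLPS20}. A nested matrix can have a linear number of distinct columns, so these schemes do not run in polynomial time here.

\medskip\noindent\textbf{Problem (N3).}
Drange, Dregi, Lokshtanov and Sullivan~\cite{DrangeDLS22} proved that \probThr and \textsc{Chain Editing} are NP-hard. They solved both exactly in time $2^{\Oh(\sqrt{k}\log k)}+n^{\Oh(1)}$, where $k$ is the number of edits. We are not aware of an earlier approximation scheme for \probThr.

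\subsection{Our results and methods}
We give a deterministic PTAS for each of (N1) and (N3), and for (N2) with any fixed $t$; see Table~\ref{tab:results}. The unweighted problems are NP-hard and have integer optima of size at most $n^2$. Hence, unless $\mathsf{P}=\mathsf{NP}$, the running times cannot be made polynomial in $1/\eps$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
& Earlier ratio & Time for ratio $1+\eps$\\
\hline
\probNest & $4$~\cite{vanZuylen11} & $n^{\Oh(\eps^{-5}\log(2/\eps))}$, Thm~\ref{thm:fas}\\
\hline
\probFAS & $4$ for $t=2$~\cite{vanZuylen11} & $n^{(t/\eps)^{\Oh(1)}}$, Thm~\ref{thm:fas}\\
\hline
\probThr & --- & $n^{(1/\eps)^{\Oh(1)}}$, Thm~\ref{thm:threshold}\\
\hline
\end{tabular}
\caption{Summary of the results. The middle column lists the best published constant ratios known to us. Factors polynomial in the bit length of the weights are left out.}\label{tab:results}
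\end{table}

Our method resembles an idea of Fomin, Golovach and Panolan~\cite{FominGP18}, from their subexponential algorithms for approximating a binary matrix by one of small rank or with few distinct columns. They go through the columns according to the distance $h$ to their centers. Columns closer than $h$ to a known center are set aside. The next center is then guessed as a perturbation of size $h$ of a known vector, so the price of the guess is governed by $h$ and not by the dimension. Their running time is exponential in the number of centers, and we have linearly many centers. Our method differs in two ways.

First, a column at distance about $s$ from its center can afford an error of $\eps s$. For this accuracy we need not guess the perturbation itself. A rounded linear sketch of it suffices, and its size depends on $\eps$ alone. The known vectors that get perturbed are the centers of an arbitrary reference solution.

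Second, since the centers form a chain, a guess made for distance $s$ concerns only a stretch of $\Oh(s)$ consecutive centers. To learn which columns go to the left of a given point of the chain, we therefore need a constant number of guesses for each of $\Oh(\log n)$ values of $s$. The entire solution has a long description, but every single prefix of it is described by $\Oh_\eps(\log n)$ bits. This is our main technical result, Theorem~\ref{thm:family}.

For (N1) and (N2) we apply Theorem~\ref{thm:family} to one part after another, and find the best ordering with the listed prefixes by dynamic programming. For (N3) we also have to decide which vertices form the clique of the threshold graph. We obtain polynomially many candidates for the clique by a second application of Theorem~\ref{thm:family}, with a small price for disagreeing with the reference solution.

Several ingredients have a history. The sketch is that of Alon, Matias and Szegedy~\cite{AlonMS99}. Guessing centers after a random projection goes back to Ostrovsky and Rabani~\cite{OstrovskyR02}. Ailon, Begleiter and Ezra~\cite{AilonBE14} estimate the cost of rankings at many scales around a reference ranking, and improve the reference repeatedly. Dynamic programming over a restricted family of prefixes underlies exact algorithms for tournaments~\cite{Feige09,KarpinskiS10}. Replacing an optimal solution by a computable one in a few batches is the argument of Goldreich, Goldwasser and Ron~\cite{GoldreichGR98}. The exact algorithm of~\cite{DrangeDLS22} also enumerates candidates for the clique, in subexponential number.

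Section~\ref{sec:prelim} fixes notation and collects simple facts. Section~\ref{sec:family} proves Theorem~\ref{thm:family}. The schemes for (N1) and (N2) are in Section~\ref{sec:fas}, and the scheme for (N3) is in Section~\ref{sec:threshold}. Section~\ref{sec:conclusion} lists questions that we leave open.

\section{Preliminaries}\label{sec:prelim}
Let $U$ be a set of size $m\ge1$. We identify a subset of $U$ with its indicator vector, and write $\dist(\bfx,\bfy)=\|\bfx-\bfy\|_1$. A \emph{chain} on $U$ is a sequence $P=(P_0,\dots,P_m)$ of sets with $P_0\subset\dots\subset P_m=U$ and $|P_j|=j$. In other words, it is the sequence of prefixes of an ordering of $U$. The numbers $0,\dots,m$ are called \emph{positions}. For chains $P,Z$ and positions $i,j$ we have
\begin{equation}\label{eq:chain}
\dist(P_i,P_j)=|i-j|\qquad\text{and}\qquad \dist(P_i,Z_j)\ge|i-j|.
\end{equation}
When vectors $\bfa_v\in[0,1]^U$, $v\in V$, are given, we put
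\[
\cost(P)=\sum_{v\in V}\min_j\dist(\bfa_v,P_j).
\]
For $\bfa\in[0,1]^U$ and sets $X,Y\subseteq U$,
\begin{equation}\label{eq:polar}
\dist(\bfa,X)=\dist(\bfa,Y)+\dist(X,Y)-2\langle \bfa-Y,\,X-Y\rangle .
\end{equation}
This holds coordinate by coordinate. It is trivial where $X$ and $Y$ agree, and elsewhere it reads $1-a=a+1-2a$ or $a=(1-a)+1-2(1-a)$.

In all three problems $f$ denotes the objective function. A \emph{$\delta$-improver} is an algorithm that takes a solution $\pi$ and returns a solution $\pi'$ with $f(\pi')\le\OPT+\delta f(\pi)$.

\begin{lemma}\label{lem:iterate}
Let $\eps\in(0,1]$. Polynomially many calls to an $(\eps/4)$-improver yield a solution of cost at most $(1+\eps)\OPT$.
\end{lemma}
\begin{proof}
Start from any solution $\pi$ and compute $\pi'$. If $0<f(\pi')\le f(\pi)/2$, replace $\pi$ by $\pi'$ and repeat. Otherwise return $\pi'$. Positive costs lie between $2^{-L}$ and $n^2$, where $L$ is the length of the input, so the number of calls is polynomial. At the end either $f(\pi')=0$ or $f(\pi)<2f(\pi')$. In the latter case $f(\pi')\le\OPT+(\eps/2)f(\pi')$, which gives $f(\pi')\le(1+\eps)\OPT$.
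\end{proof}

\subsection{Properties of \probFAS}
\begin{observation}\label{obs:equiv}
\probNest is the special case of \probFAS with $t=2$ and weights in $\{0,1\}$.
\end{observation}
\begin{proof}
Take the rows and the columns of $\bfA=(a_{uv})$ as the two parts. For a row $u$ and a column $v$, put $w_{uv}=a_{uv}$ and $w_{vu}=1-a_{uv}$. An ordering $\sigma$ defines the nested matrix that has a one at $(u,v)$ exactly when $u$ precedes $v$, and this matrix differs from $\bfA$ in $f(\sigma)$ entries. Every nested matrix arises in this way: order the rows so that each column is a prefix, and insert each column right after its prefix.
\end{proof}

The next observation follows from $w_{vu}=1-w_{uv}$ and the absence of weights inside a part.

\begin{observation}\label{obs:part}
Let $U=V\setminus V_i$, and let $\bfa_v=(w_{uv})_{u\in U}$ for $v\in V_i$. For an ordering $\sigma$, let $X_v$ be the set of vertices of $U$ that precede $v$. Then
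\[
f(\sigma)=f(\sigma|_U)+\sum_{v\in V_i}\dist(\bfa_v,X_v),
\]
where $f(\sigma|_U)$ is the contribution of the pairs inside $U$.
\end{observation}

\begin{lemma}\label{lem:dp}
Let $\cD$ be a family of subsets of $V$. Among the orderings that have all their prefixes in $\cD$, a cheapest one can be found in time polynomial in $|\cD|$ and the length of the input.
\end{lemma}
\begin{proof}
Form an acyclic digraph on $\cD$. Whenever $D$ and $D\cup\{v\}\ne D$ are both in $\cD$, join the former to the latter by an arc of length $\sum_{u\notin D\cup\{v\}}w_{uv}$. The paths from $\emptyset$ to $V$ correspond to the orderings in question, and the length of a path is the cost of its ordering. Compute a shortest path.
\end{proof}

\subsection{Properties of \probThr}
A \emph{weighting} is an injective map $\omega\colon V\to\mathbb{R}\setminus\{0\}$. It defines the threshold graph $H_\omega$ whose edges are the pairs $uv$ with $\omega_u+\omega_v>0$. Every threshold graph has this form, because slightly decreasing the numbers $\omega_v$ does not change the graph. We take weightings as our solutions and write
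\[
f(\omega)=|E\sd E(H_\omega)|,\qquad K(\omega)=\{v\in V\mid\omega_v>0\}.
\]
In $H_\omega$ the set $K(\omega)$ is a clique and its complement is independent. For $K\subseteq V$, let $\OPT(K)$ be the minimum of $f(\omega)$ subject to $K(\omega)=K$.

\begin{observation}\label{obs:fixedK}
Given $K$, one run of a $(1+\delta)$-approximation algorithm for \probNest yields a weighting of cost at most $(1+\delta)\OPT(K)$.
\end{observation}
\begin{proof}
All weightings with $K(\omega)=K$ pay the same amount inside $K$ and inside $V\setminus K$. The remaining pairs form a matrix with rows $V\setminus K$ and columns $K$, and in $H_\omega$ this matrix is nested. Conversely, take a nested matrix and an ordering that defines it as in Observation~\ref{obs:equiv}. Give the $p$th vertex the weight $p$ if it is in $K$, and $-p$ otherwise. This weighting realizes the matrix.
\end{proof}

\begin{observation}\label{obs:closeK}
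Any two weightings satisfy $|K(\omega)\sd K(\omega')|\le2+2\sqrt{2(f(\omega)+f(\omega'))}$.
\end{observation}
\begin{proof}
Let $x=|K(\omega)\setminus K(\omega')|$. Each pair inside this set is an edge of $H_\omega$ and not of $H_{\omega'}$. So $\binom x2\le f(\omega)+f(\omega')$, and $x\le1+\sqrt{2(f(\omega)+f(\omega'))}$. The other difference is symmetric.
\end{proof}

\section{Assigning vectors to an unknown chain}\label{sec:family}
This section proves the following theorem. The algorithm in it sees the reference chain $Z$, but it does not see the chain $P$.

\begin{theorem}\label{thm:family}
There is a deterministic algorithm that takes rational vectors $\bfa_v\in[0,1]^U$ for $v\in V$, a chain $Z$ on $U$, and $\eta\in(0,1]$, and outputs a family $\cF$ of subsets of $V$ with the following property. For every chain $P$ on $U$ there is a map $\tau\colon V\to\{0,\dots,m\}$ such that
\begin{itemize}
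\item[(a)] $\sum_{v\in V}\dist(\bfa_v,P_{\tau(v)})\le\cost(P)+\eta\,(\cost(P)+\cost(Z))$, and
\item[(b)] $\{v\in V\mid\tau(v)\le p\}\in\cF$ for every position $p$.
\end{itemize}
The size of $\cF$ is at most $(m+2)^{\Oh(\eta^{-5}\log(2/\eta))}$. The running time obeys the same bound, up to a factor polynomial in the length of the input.
\end{theorem}

We first show that inner products can be estimated from a code whose length does not depend on the dimension. Let $1/\gamma$ be a positive integer and let $N=\gamma^{-2}$. Let $\bfS\in\{-1,1\}^{N\times U}$ be a random matrix with rows $\bfs_1,\dots,\bfs_N$ whose entries are uniform and $4$-wise independent. Such a matrix can be drawn from an explicit sample space of size $(Nm)^{\Oh(1)}$~\cite{AlonBI86}. For $r>0$, the \emph{$r$-code} of $\bfx\in\mathbb{R}^U$ is the vector $\kappa\in\{-N,\dots,N\}^N$ in which $\kappa_l$ is an integer of $[-N,N]$ nearest to $\langle\bfs_l,\bfx\rangle/(\gamma r)$. For any $\kappa\in\{-N,\dots,N\}^N$ and $\bfy\in\mathbb{R}^U$, define
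\[
\est_r(\kappa,\bfy)=\frac{\gamma r}{N}\sum_{l=1}^N\kappa_l\,\langle\bfs_l,\bfy\rangle .
\]

\begin{lemma}\label{lem:sketch}
Let $\|\bfx\|_2,\|\bfy\|_2\le r$, and let $\kappa$ be the $r$-code of $\bfx$. Then $\E|\est_r(\kappa,\bfy)-\langle\bfx,\bfy\rangle|\le4\gamma r^2$.
\end{lemma}
\begin{proof}
Write $X_l=\langle\bfs_l,\bfx\rangle$ and $Y_l=\langle\bfs_l,\bfy\rangle$. By $4$-wise independence we have $\E X_lY_l=\langle\bfx,\bfy\rangle$, $\E Y_l^2\le r^2$, and $\E X_l^4,\E Y_l^4\le3r^4$. Also, the products $X_lY_l$ are pairwise uncorrelated. Each product has variance at most $3r^4$, so
\[
\E\Bigl|\frac1N\sum_lX_lY_l-\langle\bfx,\bfy\rangle\Bigr|\le\sqrt{3r^4/N}=\sqrt3\,\gamma r^2 .
\]
Let $e_l=\gamma r\kappa_l-X_l$ be the rounding error. If $|X_l|\le r/\gamma$, then $|e_l|\le\gamma r$. Otherwise $|e_l|\le|X_l|\le\gamma X_l^2/r$. Hence $\E e_l^2\le\gamma^2r^2+3\gamma^2r^2$, and the Cauchy--Schwarz inequality gives $\E|e_lY_l|\le2\gamma r^2$. The lemma follows since $\sqrt3+2\le4$.
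\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Put $\zeta=1/\lceil40/\eta\rceil$, $\gamma=\zeta^2/648$ and $N=\gamma^{-2}$. For each $v\in V$, fix a position $j_v$ that minimizes $\dist(\bfa_v,Z_j)$, and let $b_v$ be this minimum.

Informally, we put a hierarchy of blocks on the positions and attach a short label to every block. Each vector walks down the hierarchy until the size of the block is comparable to its own error. It then chooses a position with the help of the label of that block. We show that suitable labels lead to good choices, and that few labels matter for any one position $p$.

\medskip\noindent\textbf{Blocks and labels.}
Let $s^*$ be the least power of $4$ with $s^*\ge2m$. The \emph{scales} are $1,4,16,\dots,s^*$. For each scale $s$ and each position $\beta$ divisible by $s$, there is a \emph{block} $B$ of scale $s$ with \emph{origin} $\beta$. It consists of the positions in $[\beta,\beta+s)$. Blocks of different scales count as different blocks. The \emph{children} of $B$ are the at most four blocks of scale $s/4$ inside $B$. The only block of scale $s^*$ is the \emph{root}.

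The \emph{window} $W(B)$ is the set of positions in $[\beta-4s,\beta+5s)$. The window of a child of $B$ is contained in $W(B)$. The \emph{grid} $\Gamma(B)$ consists of every $(\lfloor\zeta s\rfloor+1)$th position of $W(B)$, beginning with the first. Thus $|\Gamma(B)|\le9/\zeta$, and every position of $W(B)$ is within $\zeta s$ of the grid.

A \emph{label} of a block $B$ of scale at least $4$ consists of
\begin{itemize}
\item a set of children of $B$, which are called \emph{open}, and
\item for each $i\in\Gamma(B)$, an integer $\ell_i\in\{0,\dots,8/\zeta\}$ and a vector $\kappa^i\in\{-N,\dots,N\}^N$.
\end{itemize}
A block has at most $16\bigl((8/\zeta+1)(2N+1)^N\bigr)^{9/\zeta}=2^{\Oh(\eta^{-5}\log(2/\eta))}$ possible labels. A \emph{labeling} selects one label for each block of scale at least $4$.

Given a matrix $\bfS$ and a labeling, procedure \textsc{Place} computes a position $\tau(v)$ for $v\in V$ as follows.

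\medskip\noindent{\bf Step~1.} Let $B$ be the root.

\medskip\noindent{\bf Step~2.} If $B$ has scale $1$, return $\tau(v)=j_v$.

\medskip\noindent{\bf Step~3.} Let $s$ be the scale of $B$, and let $B'$ be the child of $B$ that contains $j_v$. If $B'$ is open and $b_v\le s/8$, set $B=B'$ and go to Step~2.

\medskip\noindent{\bf Step~4.} Let $\beta$ be the origin of $B$ and let $r=3\sqrt s$. Using the label of $B$, return as $\tau(v)$ the smallest $i\in\Gamma(B)$ that minimizes
\[
\varphi_v(i)=\zeta s\,\ell_i-2\est_r(\kappa^i,\bfa_v-Z_\beta).
\]

\medskip
Call a block \emph{near} a position $p$ if its window contains $p$. At most $9$ blocks of each scale are near $p$.

Our algorithm goes through all matrices $\bfS$ of the sample space, all positions $p$, and all choices of labels for the blocks near $p$. For each combination it gives the other blocks arbitrary labels, runs \textsc{Place} for every $v\in V$, and adds the set $\{v\mid\tau(v)\le p\}$ to $\cF$.

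\medskip\noindent\textbf{Correctness.}
We begin with (b).

\begin{claim}\label{claim:local}
For every $\bfS$ and every labeling, the map $\tau$ computed by \textsc{Place} satisfies (b).
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:local}]
Fix $\bfS$ and $p$, and take two labelings that agree on the blocks near $p$. It suffices to show that they give the same set $\{v\mid\tau(v)\le p\}$.

Run \textsc{Place} on $v$ with both labelings. The procedure reads only the label of its current block. So either the two runs return the same position, or they enter a common block $B$ that is not near $p$. In the second case both results lie in $W(B)$, because windows shrink along the way down. As $W(B)$ is an interval that avoids $p$, the two results are on the same side of $p$.
\end{proof}

Now fix a chain $P$. It remains to find a matrix $\bfS$ and a labeling for which (a) holds. For $v\in V$, let $i_v$ be a position that minimizes $\dist(\bfa_v,P_i)$, and let $c_v$ be this minimum. By~\eqref{eq:chain} and the triangle inequality,
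\begin{equation}\label{eq:close}
|i_v-j_v|\le\dist(P_{i_v},Z_{j_v})\le b_v+c_v
\qquad\text{and hence}\qquad
\dist(P_{j_v},Z_{j_v})\le2(b_v+c_v).
\end{equation}

Call a block $B$ of scale $s$ \emph{calm} if $\dist(P_j,Z_j)<2s$ for some $j\in B$. The root is calm, since $P_0=Z_0$. Let $B$ be a calm block with scale $s$, origin $\beta$ and witness $j$. Every $i\in W(B)$ satisfies
\begin{equation}\label{eq:short}
\dist(P_i,Z_\beta)\le|i-j|+\dist(P_j,Z_j)+|j-\beta|<5s+2s+s=8s .
\end{equation}
Given $\bfS$, the \emph{honest} label of a calm block $B$ of scale $s\ge4$ is the following. The open children are the calm children. For $i\in\Gamma(B)$, we set $\ell_i=\lfloor\dist(P_i,Z_\beta)/(\zeta s)\rfloor$, which is in the allowed range by~\eqref{eq:short}, and we let $\kappa^i$ be the $3\sqrt s$-code of $P_i-Z_\beta$. Blocks that are not calm are labeled arbitrarily.

\begin{claim}\label{claim:regret}
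For random $\bfS$ and the honest labels, every $v\in V$ satisfies
\[
\E\dist(\bfa_v,P_{\tau(v)})\le c_v+\eta(b_v+c_v).
\]
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:regret}]
Let $B$ be the last block that \textsc{Place} visits for $v$, with scale $s$ and origin $\beta$. This block does not depend on $\bfS$. It is calm, it contains $j_v$, and $b_v\le s/2$. For the root the last inequality holds because $b_v\le m$, and for other blocks it is enforced by Step~3.

Suppose that $s=1$. Distinct sets of equal size are at distance at least $2$, so calmness gives $P_{j_v}=Z_{j_v}$. Thus $\dist(\bfa_v,P_{j_v})=b_v\le1/2$, and every other member of $P$ is at distance at least $1-b_v\ge b_v$ from $\bfa_v$. So $\tau(v)=j_v$ is an optimal position.

Suppose that $s\ge4$. The procedure did not enter the child containing $j_v$. Hence either $b_v>s/8$, or that child is not calm. In the latter case $s/2\le\dist(P_{j_v},Z_{j_v})\le2(b_v+c_v)$ by~\eqref{eq:close}. In both cases
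\begin{equation}\label{eq:pay}
s\le8(b_v+c_v).
\end{equation}

Next we show that the grid contains a good position. Let $j\in B$ witness that $B$ is calm. Then
\[
c_v\le\dist(\bfa_v,P_j)\le b_v+|j_v-j|+2s\le 7s/2 .
\]
By~\eqref{eq:close} we get $|i_v-j_v|\le4s$, so $i_v\in W(B)$. Therefore some $i\in\Gamma(B)$ has $\dist(\bfa_v,P_i)\le c_v+\zeta s$.

Finally we bound the error of the estimates. Put $\bfy=\bfa_v-Z_\beta$, and $\bfx_i=P_i-Z_\beta$ for $i\in\Gamma(B)$. The entries of these vectors lie in $[-1,1]$. Hence $\|\bfy\|_2^2\le\|\bfy\|_1\le b_v+s\le2s$, and $\|\bfx_i\|_2^2\le8s$ by~\eqref{eq:short}. So Lemma~\ref{lem:sketch} applies with $r=3\sqrt s$. Let
\[
\Delta=\max_{i\in\Gamma(B)}\bigl|\varphi_v(i)-\bigl(\dist(\bfa_v,P_i)-\dist(\bfa_v,Z_\beta)\bigr)\bigr| .
\]
By~\eqref{eq:polar}, we have $\Delta\le\zeta s+2\sum_{i\in\Gamma(B)}|\est_r(\kappa^i,\bfy)-\langle\bfx_i,\bfy\rangle|$, and so
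\[
\E\Delta\le\zeta s+2\cdot\frac9\zeta\cdot4\gamma\cdot9s=2\zeta s .
\]
The term $\dist(\bfa_v,Z_\beta)$ is the same for all $i$. Thus the minimizer of $\varphi_v$ is worse than the best grid position by at most $2\Delta$. Together with~\eqref{eq:pay}, this gives
\[
\E\dist(\bfa_v,P_{\tau(v)})\le c_v+5\zeta s\le c_v+40\zeta(b_v+c_v)\le c_v+\eta(b_v+c_v).\qedhere
\]
\end{proof}

We have $\sum_vb_v=\cost(Z)$ and $\sum_vc_v=\cost(P)$. Summing Claim~\ref{claim:regret} over $v$ shows that (a) holds in expectation, and hence for some $\bfS$ of the sample space. By Claim~\ref{claim:local}, the same map $\tau$ satisfies (b).

\medskip\noindent\textbf{Running time.}
There are $\Oh(\log(m+2))$ scales, so $\Oh(\log(m+2))$ blocks are near any given position. Their labels can be chosen in $(m+2)^{\Oh(\eta^{-5}\log(2/\eta))}$ ways. This bound absorbs the $m+1$ choices of $p$ and the $(Nm)^{\Oh(1)}$ choices of $\bfS$. Since scales are powers of $4$, all numbers used by \textsc{Place} are rational, and one run takes time polynomial in $1/\eta$ and the length of the input.
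\end{proof}

\section{Approximation scheme for \probNest and \probFAS}\label{sec:fas}

\begin{theorem}\label{thm:fas}
For $\eps\in(0,1]$, \probFAS has a deterministic $(1+\eps)$-approximation algorithm that runs in time $n^{\Oh(t^6\eps^{-5}\log(t/\eps))}$, up to a factor polynomial in the length of the input. In particular, \probNest and \textsc{Feedback Arc Set} in bipartite tournaments have one that runs in time $n^{\Oh(\eps^{-5}\log(2/\eps))}$.
\end{theorem}

\begin{proof}
The second statement follows from the first by Observation~\ref{obs:equiv}. By Lemma~\ref{lem:iterate}, it suffices to construct a $\delta$-improver for $\delta=\eps/4$. Let $\pi$ be the given ordering, and put $\eta=\delta/(4t)$. Number the vertices of each part arbitrarily.

\medskip\noindent{\bf Step~1.} For each $i\in\{1,\dots,t\}$, apply Theorem~\ref{thm:family} with $U=V\setminus V_i$, the vectors $\bfa_v=(w_{uv})_{u\in U}$ for $v\in V_i$, and the chain of prefixes of $\pi|_U$ as $Z$. Let $\cF_i$ be the resulting family of subsets of $V_i$.

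\medskip\noindent{\bf Step~2.} Let $\cD_i$ consist of all sets $F\cup(F'\cap J)$, where $F,F'\in\cF_i\cup\{\emptyset\}$ and $J$ is an initial segment of $V_i$ in the numbering. Let $\cD=\{D_1\cup\dots\cup D_t\mid D_i\in\cD_i\}$.

\medskip\noindent{\bf Step~3.} Using Lemma~\ref{lem:dp}, return a cheapest ordering that has all its prefixes in $\cD$.

\medskip\noindent\textbf{Correctness.}
We exhibit an ordering of cost at most $\OPT+\delta f(\pi)$ with all prefixes in $\cD$. Let $\sigma_0$ be an optimal ordering. For $i=1,\dots,t$, we obtain $\sigma_i$ from $\sigma_{i-1}$ by moving the vertices of $V_i$.

Let $U=V\setminus V_i$, and let $P$ be the chain of prefixes of $\sigma_{i-1}|_U$. Let $\tau$ be the map that Theorem~\ref{thm:family} provides for $P$ and the family $\cF_i$. Keep the order of $U$, and insert each $v\in V_i$ after exactly $\tau(v)$ vertices of $U$. Vertices with the same value of $\tau$ are inserted in the order of their numbers. Call the result $\sigma_i$.

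Observation~\ref{obs:part} gives $f(\sigma_{i-1}|_U)+\cost(P)\le f(\sigma_{i-1})$ and $\cost(Z)\le f(\pi)$. Applying it also to $\sigma_i$, and using (a), we get
\[
f(\sigma_i)=f(\sigma_{i-1}|_U)+\sum_{v\in V_i}\dist(\bfa_v,P_{\tau(v)})\le f(\sigma_{i-1})+\eta\bigl(f(\sigma_{i-1})+f(\pi)\bigr).
\]
So the quantity $f(\sigma_i)+f(\pi)$ grows by a factor of at most $1+\eta$ in each round. Since $(1+\eta)^t\le e^{\delta/4}\le1+\delta/2$ and $\OPT\le f(\pi)$,
\[
f(\sigma_t)\le\OPT+\frac\delta2\bigl(\OPT+f(\pi)\bigr)\le\OPT+\delta f(\pi).
\]

Consider a nonempty prefix of $\sigma_i|_{V_i}$, and let $v$ be its last vertex. The prefix equals
\[
\{u\in V_i\mid\tau(u)\le\tau(v)-1\}\ \cup\ \bigl(\{u\in V_i\mid\tau(u)\le\tau(v)\}\cap J\bigr),
\]
where $J$ is the initial segment of $V_i$ that ends at $v$. By (b) it belongs to $\cD_i$, and so does the empty prefix. Later rounds do not change the relative order of $V_i$, that is, $\sigma_t|_{V_i}=\sigma_i|_{V_i}$. A prefix of $\sigma_t$ meets each part $V_i$ in a prefix of $\sigma_t|_{V_i}$. Hence it belongs to $\cD$.

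\medskip\noindent\textbf{Running time.}
Each family $\cD_i$ has size $n^{\Oh(\eta^{-5}\log(2/\eta))}$. Thus $|\cD|\le n^{\Oh(t^6\eps^{-5}\log(t/\eps))}$, and all steps take time polynomial in this bound and the length of the input.
\end{proof}

\section{Approximation scheme for \probThr}\label{sec:threshold}

\begin{theorem}\label{thm:threshold}
For $\eps\in(0,1]$, \probThr has a deterministic $(1+\eps)$-approximation algorithm that runs in time $n^{(1/\eps)^{\Oh(1)}}$.
\end{theorem}

Once the clique is known, Observation~\ref{obs:fixedK} reduces the problem to the one just solved. The next lemma supplies candidates for the clique. The difficulty is that vertices which switch sides at the same time interact with each other. We let only a few of them switch at once, and we bound the number of rounds by charging a price for each switch.

\begin{lemma}\label{lem:cliques}
Given a weighting $\omega^0$ with $k=f(\omega^0)\ge1$ and $\delta\in(0,1]$, one can compute in time $n^{(2/\delta)^{\Oh(1)}}$ a family $\cK$ of subsets of $V$ such that $\OPT(K)\le\OPT+\delta k$ for some $K\in\cK$.
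\end{lemma}

\begin{proof}
Write $K_0=K(\omega^0)$, and let $\omega^*$ be an optimal weighting. By Observation~\ref{obs:closeK},
\begin{equation}\label{eq:few}
|K(\omega)\sd K_0|\le2+2\sqrt{6k}\le7\sqrt k\qquad\text{whenever }f(\omega)\le2k .
\end{equation}
Put $q=\lfloor\delta\sqrt k/250\rfloor$. If $q=0$, then $|K(\omega^*)\sd K_0|\le1750/\delta$, and we output all sets within this distance of $K_0$. So assume that $q\ge1$. Then
\[
\delta\sqrt k/500\le q\le\delta\sqrt k/250 .
\]

Let $\mu=8q$, and let $U$ consist of $V$ and $2\mu$ new \emph{dummy} elements. For $v\in V$, define $\bfa_v\in\{0,1\}^U$ as follows. Its entry at $u\in V\setminus\{v\}$ is $1$ if and only if $uv\in E$. Its entries at $v$ and at the dummies are $1$ if $v\in K_0$, and $0$ otherwise.

We extend every weighting $\omega$ by the value $0$ on the dummies. Let $P^\omega$ be the chain obtained by listing $U$ in order of decreasing weight, with the dummies in a fixed order. For $v\in V$, the set $N_\omega(v)=\{u\in U\mid\omega_u+\omega_v>0\}$ is a member of $P^\omega$. Let $e_\omega(v)$ be the number of pairs of $E\sd E(H_\omega)$ that contain $v$. Then
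\begin{equation}\label{eq:row}
\dist(\bfa_v,N_\omega(v))=
\begin{cases}
e_\omega(v)+2\mu+1&\text{if }v\in K(\omega)\sd K_0,\\
e_\omega(v)&\text{otherwise.}
\end{cases}
\end{equation}
Summing over $v$ gives $\cost(P^{\omega^0})\le2k$. Together with~\eqref{eq:few} it also gives
\begin{equation}\label{eq:costP}
\cost(P^\omega)\le4k+(16q+1)\cdot7\sqrt k\le5k\qquad\text{whenever }f(\omega)\le2k .
\end{equation}

The algorithm has two steps. Fix a numbering of $V$.

\medskip\noindent{\bf Step~1.} Apply Theorem~\ref{thm:family} to the vectors $\bfa_v$, with $Z=P^{\omega^0}$ and $\eta=\delta^2/10^6$. Let $\cF$ be the result.

\medskip\noindent{\bf Step~2.} Consider every division of $V$ into at most $28000/\delta+1$ segments $J_1,J_2,\dots$ of consecutive vertices, and every choice of sets $F_1,F_2,\ldots\in\cF$, one per segment. Put $\bigcup_l(J_l\setminus F_l)$ into $\cK$.

\medskip\noindent\textbf{Correctness.}
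We transform $\omega^*$ in rounds. We maintain a weighting $\omega$ and a final segment $Y$ of $V$, the set of vertices not yet processed. Initially $\omega=\omega^*$ and $Y=V$. Progress is measured by
\[
\Psi=f(\omega)+4\mu\,\bigl|Y\cap(K(\omega)\sd K_0)\bigr| .
\]
Always $\Psi\ge f(\omega)\ge\OPT$. By~\eqref{eq:few}, the initial value satisfies
\begin{equation}\label{eq:psi}
\Psi_0\le\OPT+224q\sqrt k\le2k .
\end{equation}

A round works as follows. Let $P=P^\omega$, let $\tau$ be the map that Theorem~\ref{thm:family} provides for $P$, and put
\[
Q=\{v\in V\mid\tau(v)>|K(\omega)|+\mu\}.
\]
By (b), we have $V\setminus Q\in\cF$. Let $J$ be the shortest initial segment of $Y$ that contains $q$ vertices of $Q\sd K(\omega)$. If there is no such segment, let $J=Y$. The vertices of $X=J\cap(Q\sd K(\omega))$ \emph{switch}. Each $v\in X$ receives a new weight $\omega'_v$ such that
\[
\{u\in V\mid\omega_u+\omega'_v>0\}=P_{\tau(v)}\cap V,\qquad\text{and}\qquad\omega'_v>0\iff v\in Q .
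\]
The set $P_{\tau(v)}\cap V$ consists of the heaviest vertices under $\omega$. It contains $K(\omega)$ if $v\in Q$, and it is contained in $K(\omega)$ if $v\notin Q$. So a whole interval of values $\omega'_v$ is available, and we can keep the weights distinct and nonzero. All other vertices keep their weights. We then replace $\omega$ by $\omega'$ and $Y$ by $Y\setminus J$. The process ends when $Y=\emptyset$.

\begin{claim}\label{claim:round}
If $f(\omega)\le2k$ at the start of a round, then the round increases $\Psi$ by at most $4q^2-8q|X|$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:round}]
Let $\rho_v=\dist(\bfa_v,P_{\tau(v)})-\min_j\dist(\bfa_v,P_j)\ge0$. By (a) and~\eqref{eq:costP},
\[
\sum_{v\in V}\rho_v\le7\eta k\le2q^2 .
\]
For $v\in X$, let $e'(v)$ be the number of coordinates in $V\setminus\{v\}$ at which $\bfa_v$ and $P_{\tau(v)}$ differ. After the round, $v$ lies in at most $e'(v)$ wrong pairs whose other end is outside $X$. Before the round it lay in at least $e_\omega(v)-q$ such pairs. There are fewer than $q^2$ pairs inside $X$. Therefore
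\[
f(\omega')-f(\omega)\le\sum_{v\in X}\bigl(e'(v)-e_\omega(v)\bigr)+2q^2 .
\]
By the definition of $\rho_v$, we have $\dist(\bfa_v,P_{\tau(v)})\le\dist(\bfa_v,N_\omega(v))+\rho_v$. We use this in two cases for $v\in X$.
\begin{itemize}
\item Suppose that $v\in K(\omega)\sd K_0$. Then $e'(v)-e_\omega(v)\le2\mu+1+\rho_v$ by~\eqref{eq:row}. As $v$ leaves $Y$, the second term of $\Psi$ drops by $4\mu$.
\item Suppose that $v\notin K(\omega)\sd K_0$. Since $v$ switches, $v\in Q\sd K_0$. The set $P_{\tau(v)}$ contains more than $\mu$ of the $2\mu$ dummies if $v\in Q$, and at most $\mu$ of them if $v\notin Q$. Either way it differs from $\bfa_v$ on at least $\mu$ dummies. So $e'(v)-e_\omega(v)\le\rho_v-\mu$ by~\eqref{eq:row}.
\end{itemize}
In both cases the net contribution of $v$ is at most $\rho_v-\mu$. Removing $J\setminus X$ from $Y$ cannot increase $\Psi$. The total increase is thus at most $2q^2+2q^2-\mu|X|$.
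\end{proof}

Every round except possibly the last has $|X|=q$. By induction, using~\eqref{eq:psi} and Claim~\ref{claim:round}, every round starts with $f(\omega)\le\Psi\le\Psi_0\le2k$, and every round except possibly the last lowers $\Psi$ by at least $4q^2$. Since $\Psi\ge\OPT$, the number of rounds is at most
\[
\frac{224q\sqrt k}{4q^2}+1\le\frac{28000}{\delta}+1 .
\]
The last round adds at most $4q^2$ to $\Psi$. So the final weighting $\omega$ satisfies
\[
f(\omega)\le\OPT+224q\sqrt k+4q^2\le\OPT+\delta k .
\]
Once a segment $J$ has been processed, the set $K(\omega)\cap J$ equals $Q\cap J$ for the set $Q$ of that round, and it never changes again. Hence the final set $K(\omega)$ is among those listed in Step~2.

\medskip\noindent\textbf{Running time.}
Since $k\le n^2$, we have $|U|=\Oh(n)$, and so $|\cF|\le n^{(2/\delta)^{\Oh(1)}}$. Step~2 lists $(n|\cF|)^{\Oh(1/\delta)}$ sets.
\end{proof}

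\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
By Lemma~\ref{lem:iterate}, it suffices to give an $(\eps/4)$-improver. Let $\omega^0$ be the given weighting and let $k=f(\omega^0)$. If $k=0$, return $\omega^0$. Otherwise put $\delta=\eps/12$ and compute $\cK$ by Lemma~\ref{lem:cliques}. For every $K\in\cK$, use Observation~\ref{obs:fixedK} and Theorem~\ref{thm:fas} to find a weighting of cost at most $(1+\delta)\OPT(K)$, and return the best one. As $\OPT\le k$, its cost is at most
\[
(1+\delta)(\OPT+\delta k)\le\OPT+3\delta k=\OPT+(\eps/4)k .\qedhere
\]
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}
We have shown that the distance to a nested matrix, the minimum feedback arc set of a tournament with a bounded number of parts, and the distance to a threshold graph can all be approximated within $1+\eps$ in polynomial time. The exponents are large, and we have not tried to reduce them. Three questions remain.

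For \probNest, the degree of our polynomial depends on $\eps$. For ordinary tournaments it does not~\cite{KenyonMathieuS07}. Is there a scheme for bipartite tournaments with running time $g(\eps)\cdot n^{\Oh(1)}$? Our dynamic program remembers labels at all scales at once, and such a scheme would presumably have to avoid this.

For \probFAS, a PTAS is now known when $t$ is fixed and when all parts are single vertices. Is there one for every number of parts? More generally, is there one whenever the sums $w_{uv}+w_{vu}$ form a pseudometric?

For \textsc{Chain Editing}, we assume that the bipartition is part of the input. If the input is an arbitrary graph and the bipartition has to be found as well, Observation~\ref{obs:closeK} has no direct analogue, since many vertices of small degree can change sides cheaply. Does this version have a PTAS?

\end{document}
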